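\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Steady states of driven viscoelastic hard spheres]
{A short proof of uniqueness of steady states for viscoelastic
hard spheres driven by a thermal bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

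\begin{abstract}
Alonso and Lods proved that the diffusively driven Boltzmann equation for hard
spheres with a velocity-dependent restitution coefficient has a unique steady
state of given mass and zero momentum when the diffusion is weak. We give a short
proof, which yields an explicit threshold and requires no smoothness of the
restitution coefficient. Two properties of the bath replace the regularity theory
of the gain operator: its entropy production bounds the Fisher information of the
steady states, and its heat flow almost commutes with the linearized elastic
operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
A homogeneous gas of inelastic hard spheres, heated by a bath of strength
$\mu>0$, is stationary when its velocity density $F\ge0$ solves
\begin{equation}\label{steady}
\Q_e(F,F)+\mu\Delta F=0,\qquad \int_{\R^3}F\dd v=\varrho,\qquad
\int_{\R^3}vF\dd v=0 .
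\end{equation}
Consider two particles with velocities $v,v_*$ and impact direction
$n\in\mathbb S^2$, and put $u=v-v_*$ and $r=u\cdot n$. After the collision their
velocities are
\[
v'=v-\beta rn,\qquad v_*'=v_*+\beta rn,\qquad
\beta=\tfrac12\big(1+e(|r|)\big)\in[\tfrac12,1],
\]
where $e$ is the restitution coefficient. With the usual abbreviations
$g_*=g(v_*)$, $\psi'=\psi(v')$ and so on, the collision operator is the symmetric
bilinear map defined by
\begin{equation}\label{weak}
\int\Q_e(f,g)\psi\dd v=\frac12\int fg_*\,(\psi'+\psi_*'-\psi-\psi_*)\dd\Gamma,
\qquad \dd\Gamma=\frac{|r|}{2\pi}\dd n\dd v\dd v_* .
\end{equation}
In the variable $\sigma=(u-2rn)/|u|\in\mathbb S^2$ one has
\begin{equation}\label{sigma}
\dd\Gamma=|u|\frac{\dd\sigma}{4\pi}\dd v\dd v_*,\qquad
v'-v_*'=(1-\beta)u+\beta|u|\sigma .
\end{equation}
A collision lowers $|v|^2+|v_*|^2$ by $\frac12(1-e^2)r^2$. Therefore
$\int\Q_e(f,g)|v|^2\dd v=-\I_e(f,g)$, where
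\[
\I_e(f,g)=\iint fg_*\,|u|^3\omega_e(|u|)\dd v\dd v_*,\qquad
\omega_e(s)=\frac12\int_0^1\big(1-e(sz)^2\big)z^3\dd z .
\]

\begin{hyp}\label{HYP}
The function $e:[0,\infty)\to[0,1]$ has the following properties.
\begin{enumerate}
\item $e(s)$ is non-increasing and $se(s)$ is non-decreasing.
\item There are $\gamma>0$ and $b\ge1$ such that
$b^{-1}s^\gamma\le1-e(s)\le bs^\gamma$ for $0\le s\le1$.
\end{enumerate}
\end{hyp}

By (1), $se(s)$ is Lipschitz and $\omega_e$ is non-decreasing. Viscoelastic
spheres \cite{BP} satisfy these assumptions with $\gamma=\frac15$. So does every
coefficient covered by the uniqueness theorem of Alonso and Lods \cite{AL}. They
assume (1) and $1-e(s)\sim\mathfrak as^\gamma$ at the origin (with $\gamma>0$, so
that $e(0)=1$), together with $\mathcal C^4$ regularity and bounds on the
derivatives.

\begin{defi}\label{def}
A steady state is a nonnegative $F\in L^1_2(\R^3)$ with $\I_e(F,F)<\infty$ which
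solves \eqref{steady} in the sense of distributions.
\end{defi}

Finite dissipation is also part of the notion of solution in \cite{AL}, where
every solution satisfies the energy identity $\I_e(F,F)=6\mu\varrho$. It excludes
states fed by a flux of energy from infinite velocities, such as those described
formally in \cite{BMM}.

\subsection{Scaling argument}\label{sec:scaling}
Dividing $F$ and $\mu$ by $\varrho$, we may assume $\varrho=1$. For $\la>0$ put
$e_\la(s)=e(\la s)$. Then $F$ solves \eqref{steady} if and only if
$\la^3F(\la\,\cdot)$ solves it with $(e,\mu)$ replaced by $(e_\la,\mu\la^{-3})$.
We choose $\la$ so that the standard Maxwellian $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$
satisfies the rescaled energy identity:
\[
\mu=\la^3\eps(\la),\qquad
\eps(\la):=\tfrac16\I_{e_\la}(M,M)
=\frac16\iint MM_*\,|u|^3\omega_e(\la|u|)\dd v\dd v_* .
\]
The function $\eps(\la)$ is positive, continuous and non-decreasing, so $\la$ is
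an increasing function of $\mu\in(0,\infty)$. Assumption \ref{HYP}(2) gives
$\omega_e(s)\le bs^\gamma/4$ for all $s$, and
$\omega_e(\la s)\ge\la^\gamma/(2b(4+\gamma))$ for $\la\le1\le s$. Hence
\begin{equation}\label{epsla}
c_1\la^\gamma\le\eps(\la)\le c_2\la^\gamma\qquad(0<\la\le1),
\end{equation}
with explicit $c_1,c_2>0$ depending only on $b$ and $\gamma$. Renaming $e_\la$ as
$e$, we are led for $\la\le1$ to the equation
\begin{equation}\label{rescaled}
\Q_e(F,F)+\eps\Delta F=0,
\end{equation}
in which $e$ satisfies Assumption \ref{HYP}(1) and, for some $A=A(b,\gamma)\ge1$,
\begin{equation}\label{H}
\I_e(M,M)=6\eps,\qquad 1-e(1)\ge\frac\eps A,\qquad
1-e(s)\le A\eps(1+s^2)^{\gamma/2}\quad(s\ge0).
\end{equation}

\subsection{Main results and strategy}
The following statement contains the main theorem of \cite{AL} (Theorems 1.5, 1.6
and 4.5 there) and its quantitative form (Theorems 4.9 and 4.10). The latter is
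stated in \cite{AL} under an additional second-order expansion of $e$.

\begin{theo}\label{main}
Under Assumptions \ref{HYP} there is an explicit $\mu^\dagger>0$, depending only
on $b$ and $\gamma$, such that \eqref{steady} has exactly one steady state
whenever $\varrho>0$ and $0<\mu\le\varrho\mu^\dagger$. Equivalently,
$\Q_{e_\la}(G,G)+\la^\gamma\Delta G=0$ has exactly one steady state of unit mass
and zero momentum whenever $0<\la^{3+\gamma}\le\mu^\dagger$.
\end{theo}

Existence holds for every $\mu$ and is proved in Appendix \ref{app}. Uniqueness
comes from the next result.

\begin{theo}\label{uniq}
Let $A\ge1$ and $\gamma\ge0$. There is an explicit
$\eps^\dagger=\eps^\dagger(A,\gamma)\in(0,1]$ with the following property. If
$0<\eps\le\eps^\dagger$ and $e$ satisfies Assumption \ref{HYP}(1) and \eqref{H},
then \eqref{rescaled} has at most one steady state of unit mass and zero momentum.
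\end{theo}

To deduce Theorem \ref{main}, take $\la_0\le1$ with
$c_2\la_0^\gamma\le\eps^\dagger$ and set $\mu^\dagger=c_1\la_0^{3+\gamma}$. By
\eqref{epsla}, $\mu\le\mu^\dagger$ implies $\la\le\la_0$, and hence
$\eps(\la)\le\eps^\dagger$.

The proof in \cite{AL} follows a plan due to Mischler and Mouhot \cite{MM}, who
treated constant $e$. One shows that steady states are close to $M$. One then
controls the difference $H$ of two of them by the linearized elastic operator
$\LL$, and uses the energy identity for the one component of $H$ that $\LL$ does
not see. We keep this plan. Its difficulty is that both $\eps\Delta$ and
$\Q_e-\Q_1$ lose derivatives. In \cite{AL} this is overcome by smoothing estimates
for the gain operator, by Sobolev and exponential moment bounds for steady states
and their differences, and by an $L^1$ continuity theorem for $\Q_e$ with respect
to $e$. We use none of these, and do not reprove them. Two observations take their
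place.

\smallskip
\emph{The entropy balance gives all the regularity that is needed.} The bath
produces entropy at the rate $4\eps\|\nabla\sqrt F\|_{L^2}^2$, while inelasticity
removes at most $C\eps\|\nabla\sqrt F\|_{L^2}$. So the Fisher information of $F$
is bounded and its elastic entropy production is $O(\eps)$. This forces $F$ to be
close to $M$.

\smallskip
\emph{No derivative of $H$ has to be estimated.} We follow $H$ along
$e^{t\LL}e^{t\eps\Delta}$. The heat flow absorbs the term $\eps\Delta H$. It also
pays for the derivative lost by $\Q_e-\Q_1$, since a factor $(\eps t)^{-1/2}$ is
harmless against a perturbation of size $\eps$. By Galilean invariance it commutes
with $\LL$ up to $O(\sqrt{\eps t})$.

\smallskip
The entropy balance for \eqref{steady} with constant $e$ comes from Gamba,
Panferov and Villani \cite{GPV}. In \cite[Sections 2.1 and 3]{MM} it is used to
bound the Fisher information, the temperature and the entropy production, and is
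then combined with Sobolev estimates and pointwise lower bounds. That computation
involves the Jacobian of the collision map, which may vanish under Assumptions
\ref{HYP}; Lemma \ref{compare} avoids it. Our way of recognizing a Maxwellian, by
applying infinitesimal rotations of $u$ to $FF_*$, goes back to Boltzmann and was
made quantitative in \cite{De,DV}. The moment estimates are short versions of
arguments in \cite{MW,BGP,MM}.

We quote one result of kinetic theory, Proposition \ref{GMM}, on the decay of
$e^{t\LL}$ \cite{GMM}. It involves neither $e$ nor the bath, and takes the place
of the spectral theorem of Mouhot \cite{Mo} quoted in
\cite[Proposition 4.3]{AL}. Tristani \cite{Tr} used \cite{GMM} to study the
stability of the present model, taking uniqueness from \cite{AL,MM}.

\subsection{Organization of the paper}
Section \ref{sec:Q} contains three elementary lemmas on collisions. Section
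\ref{sec:F} gives the moment and entropy estimates. Section \ref{sec:U} treats the
quasi-elastic limit and proves Theorem \ref{uniq}. Appendix \ref{app} proves
existence.

\subsection{Notation}
We write $\jb v=(1+|v|^2)^{1/2}$, and $\|f\|_k=\int|f|\jb v^k\dd v$ for the norm
of $L^1_k$. The centered Gaussian density with covariance $\Theta\,\mathrm{Id}$ is
$M_\Theta$, so that $M=M_1$. The average over $\sigma\in\mathbb S^2$ is denoted by
$\Av$. The elastic post-collisional velocities are $\tilde v=v-rn$ and
$\tilde v_*=v_*+rn$. For a function $X$ of $(v,v_*)$ we put $X'=X(v',v_*')$ and
$\widetilde X=X(\tilde v,\tilde v_*)$. The quantity $E=\jb v^2+\jb{v_*}^2$ satisfies
\begin{equation}\label{E}
\jb{v'}^2+\jb{v_*'}^2\le E=\widetilde E\le2\jb v^2\jb{v_*}^2,\qquad |u|^2\le2E .
\end{equation}
In Sections \ref{sec:Q}--\ref{sec:U}, $\eps\in(0,1]$ and $e$ satisfies Assumption
\ref{HYP}(1) and \eqref{H}. The letter $C$ denotes explicit constants that depend
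only on $A$, $\gamma$ and the order of the moments involved.

\section{Properties of the collision operator}\label{sec:Q}

The first two lemmas use only Assumption \ref{HYP}(1), so they also apply to
$e\equiv1$.

\begin{lemme}\label{basic}
\textup{(i)} If $\mathcal N\subset\R^3$ is a null set, then
$v',v_*'\notin\mathcal N$ for almost every $(v,v_*,n)$. Consequently $\Q_e(f,g)$
is a function, and
\begin{equation}\label{bilinear}
\|\Q_e(f,g)\|_k\le C\|f\|_{k+1}\|g\|_{k+1}\qquad(k\ge0).
\end{equation}
\textup{(ii)} For all $v,v_*,z\in\R^3$,
$\displaystyle\int_{\mathbb S^2}\frac{|r|}{|z-v'|}\frac{\dd n}{2\pi}\le2\pi$, and
likewise with $v_*'$ in place of $v'$.
\end{lemme}

\begin{proof}
By symmetry it is enough to consider $v'$.

(i) Fix $v$. In polar coordinates around $v$ we see that
$\{t\in\R:v-tn\in\mathcal N\}$ is null for almost every $n$. The map
$r\mapsto\beta r=\frac12(r+re(|r|))$ has a Lipschitz inverse, so the set of $r$
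with $v'\in\mathcal N$ is null. Hence so is the corresponding set of $v_*$. Thus
\eqref{weak} defines an absolutely continuous measure, and \eqref{bilinear}
follows from \eqref{E}.

(ii) Take a line through $v$ and $z$, and let $\theta\in[0,\pi]$ be its angle with
$n$. The distance from $v'$ to this line is $\beta|r|\sin\theta$, so
$|z-v'|\ge\frac12|r|\sin\theta$. Finally $\int\dd n/\sin\theta=2\pi^2$.
\end{proof}

\begin{lemme}\label{povzner}
For $p\ge2$, $\ \Av\big[\jb{v'}^{2p}+\jb{v_*'}^{2p}\big]\le\frac56E^p$.
\end{lemme}

\begin{proof}
Let $x=\jb{v'}^2$, $y=\jb{v_*'}^2$ and $v+v_*=|v+v_*|\,a$ with $|a|=1$. Then
$x+y\le E$ and $x-y=(v+v_*)\cdot(v'-v_*')$. Since $|v+v_*||u|\le E$ and
$\beta\ge\frac12$, formula \eqref{sigma} and convexity give
\[
(x-y)^2\le E^2\big(1-\beta+\beta(a\cdot\sigma)^2\big)
\le\tfrac12E^2\big(1+(a\cdot\sigma)^2\big).
\]
The right side has average $\frac23E^2$, so $\Av[x^2+y^2]\le\frac56E^2$. To
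conclude, note that $x^p+y^p\le E^{p-2}(x^2+y^2)$.
\end{proof}

The third lemma compares an inelastic collision with the elastic one.

\begin{lemme}\label{compare}
\textup{(i)} If $k\ge0$, $\psi\in\mathcal C^1$ and $|\nabla\psi|\le\jb v^k$, then
\[
\Big|\int(\Q_e-\Q_1)(f,g)\,\psi\dd v\Big|
\le C\eps\|f\|_{k+2+\gamma}\|g\|_{k+2+\gamma}.
\]
\textup{(ii)} If $0\le\phi\in H^1(\R^3)$ and $\Phi=\phi\phi_*$, then
\[
\int\Phi\,|\Phi'-\widetilde\Phi|\dd\Gamma
\le C\eps\|\phi^2\|_{4+2\gamma}\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}.
\]
\end{lemme}

\begin{proof}
By \eqref{H},
\begin{equation}\label{shift}
|v'-\tilde v|=|v_*'-\tilde v_*|=\tfrac12\big(1-e(|r|)\big)|r|
\le C\eps E^{(1+\gamma)/2}.
\end{equation}
The segments $[\tilde v,v']$ and $[\tilde v_*,v_*']$ lie in the ball
$\{\jb\cdot^2\le E\}$. So (i) follows from the mean value theorem and \eqref{E}.

For (ii), fix $n$ and $s\in[0,1)$, and let
$Z_s(v,v_*)=(1-s)(\tilde v,\tilde v_*)+s(v',v_*')$. In the linear coordinates
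$(v+v_*,\,u-rn,\,r)$ this map changes only $r$, which it sends to
$-(1-s)r-s\,re(|r|)$. Since $re(|r|)$ is non-decreasing, this one-dimensional map
multiplies distances by at least $1-s$. Hence
\[
\|Y\circ Z_s\|_{L^2(\R^6)}\le(1-s)^{-1/2}\|Y\|_{L^2(\R^6)}
\]
for every $Y$, and the factor $(1-s)^{-1/2}$ is integrable. For smooth $X$ on
$\R^6$, \eqref{shift} and the Cauchy--Schwarz inequality now give
\begin{align*}
\int\Phi\,|X'-\widetilde X|\dd\Gamma
&\le C\eps\int_0^1\!\dd s\int_{\mathbb S^2}\!\dd n
\iint E^{1+\gamma/2}\,\Phi\;|\nabla X|\circ Z_s\dd v\dd v_*\\
&\le C\eps\|\phi^2\|_{4+2\gamma}\|\nabla X\|_{L^2}.
\end{align*}
Take $X=(\phi*M_\tau)\otimes(\phi*M_\tau)$, for which
$\|\nabla X\|_{L^2}\le\sqrt2\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}$. As $\tau\to0$,
Lemma \ref{basic}(i) shows that $X'\to\Phi'$ and $\widetilde X\to\widetilde\Phi$
almost everywhere. Fatou's lemma concludes the proof.
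\end{proof}

\section{Properties of the steady states}\label{sec:F}

Let $\mathfrak S$ be the set of steady states of \eqref{rescaled} with unit mass
and zero momentum. From \eqref{H} and the monotonicity of $e$,
\begin{equation}\label{omega}
\omega_e(s)\ge\frac{\eps}{9A}\quad(s\ge2),\qquad
\omega_e(s)\le A\eps\jb s^\gamma\quad(s\ge0).
\end{equation}

\subsection{Moment estimates}

\begin{propo}\label{moments}
Let $F,G\in\mathfrak S$. Then $\I_e(F,F)=6\eps$ and, for every $k\ge0$,
\[
\|F\|_k\le C,\qquad\|F-G\|_k\le C\|F-G\|_3 .
\]
\end{propo}

\begin{proof}
$\bullet$ \emph{First step: the third moment.} By Jensen's inequality,
$\int F_*|u|^j\dd v_*\ge|v|^j$ for $j\ge1$. So $\I_e(F,F)<\infty$ and
\eqref{omega} give $F\in L^1_3$, whence $\Q_e(F,F)\in L^1_2$. By a cut-off we may
then test \eqref{rescaled} against any $\mathcal C^2$ function which, with its
derivatives, is $O(\jb v^2)$. The choice $|v|^2$ gives $\I_e(F,F)=6\eps$. By
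\eqref{omega} again, $\int F|v|^3\dd v\le8+54A$.

\smallskip
$\bullet$ \emph{Second step: higher moments.} Let $p\ge2$ be an integer and assume
$\|F\|_{2p-1}\le C$. For $R>0$ choose $W\in\mathcal C^2([0,\infty))$, equal to
$y^p$ on $[0,R]$ and affine for large $y$, with $0\le W''(y)\le p(p-1)y^{p-2}$.
Put $w=W(\jb v^2)$, so that $\Delta w\le C\jb v^{2p-2}$. Convexity gives
$w'+w_*'\le W(E)$. Using Lemma \ref{povzner} where $E\le R$, we get
\begin{align*}
\Av[w'+w_*']-w-w_*&\le W(E)-w-w_*-\tfrac16E^p\mathbf 1_{E\le R}\\
&\le pE^{p-1}\min\big(\jb v^2,\jb{v_*}^2\big)-\tfrac16E^p\mathbf 1_{E\le R}.
\end{align*}
Testing \eqref{rescaled} against $w$ therefore yields
\[
\iint_{E\le R}FF_*\,|u|E^p\dd v\dd v_*\le C\|F\|_{2p-1}\|F\|_2+C\|F\|_{2p-2}\le C .
\]
Let $R\to\infty$ and use Jensen's inequality to get
$\int F|v|\jb v^{2p}\dd v\le C$. Since
\begin{equation}\label{trivial}
\jb v^{2p+1}\le|v|\jb v^{2p}+\jb v^{2p-1},
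\end{equation}
we have $\|F\|_{2p+1}\le C$. By induction all moments are bounded.

\smallskip
$\bullet$ \emph{Third step: differences.} Put $H=F-G$ and $S=\frac12(F+G)$. Then
\begin{equation}\label{diff}
2\Q_e(S,H)+\eps\Delta H=0 .
\end{equation}
In particular $H$ and $\Delta H$ belong to every $L^1_k$. Test Kato's inequality
$\Delta|H|\ge\sgn(H)\Delta H$, valid when $H,\Delta H\in L^1_{\rm loc}$ \cite{Ka},
against $w=\jb v^{2p}$ with $p\ge2$. This gives
\begin{align*}
0&\le\eps\int|H|\Delta w\dd v+2\int\Q_e(H,S)\sgn(H)\,w\dd v\\
&\le C\|H\|_{2p-2}+\iint|H|S_*\,|u|\big(\Av[w'+w_*']-w+w_*\big)\dd v\dd v_* .
\end{align*}
By Lemma \ref{povzner} and the bound $E^p\le w+p\jb{v_*}^2E^{p-1}$, the last
parenthesis is at most $-\frac16w+C\jb v^{2p-2}\jb{v_*}^{2p}$. Jensen's inequality
and the moments of $S$ give $\int|H||v|w\dd v\le C\|H\|_{2p-1}$. By
\eqref{trivial}, $\|H\|_{2p+1}\le C\|H\|_{2p-1}$, and we iterate from $p=2$.
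\end{proof}

\subsection{Entropy estimate}

\begin{propo}\label{entropy}
Let $F\in\mathfrak S$, $\phi=\sqrt F$ and $\Phi=\phi\phi_*$. Then
\[
\|\nabla\phi\|_{L^2}\le C,\qquad
D:=\int(\widetilde\Phi-\Phi)^2\dd\Gamma\le C\eps .
\]
\end{propo}

\begin{proof}
We first justify testing against a logarithm. One has
$F=(4\pi\eps|\cdot|)^{-1}*\Q_e(F,F)$, because the difference of the two sides is
harmonic and lies in $L^1+L^4$. Dropping the loss term and using Lemma
\ref{basic}(ii), we find $F\le1/(2\eps)$. As $F$ and $\Delta F$ are integrable,
mollification shows that $F\in H^1$ and that
$-\int\psi\Delta F=\int\nabla\psi\cdot\nabla F$ for all $\psi\in H^1\cap L^\infty$.

Take $\psi=\log(1+F/\delta)$ with $\delta>0$. Since $\frac12\log y\le\sqrt y-1$,
\begin{align*}
4\eps\big\|\nabla\sqrt{F+\delta}\big\|_{L^2}^2
&=\frac12\int FF_*\log\frac{(F'+\delta)(F_*'+\delta)}{(F+\delta)(F_*+\delta)}\dd\Gamma\\
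&\le\int\Phi\Big(\sqrt{(F'+\delta)(F_*'+\delta)}-\Phi\Big)\dd\Gamma .
\end{align*}
Here $F$ is bounded, and $\int\Phi\dd\Gamma\le C\|F\|_6$ by the Cauchy--Schwarz
inequality. We let $\delta\to0$, using dominated convergence on the right and
lower semicontinuity on the left. It follows that $\phi\in H^1$ and
\[
4\eps\|\nabla\phi\|_{L^2}^2\le\int\Phi(\widetilde\Phi-\Phi)\dd\Gamma
+\int\Phi(\Phi'-\widetilde\Phi)\dd\Gamma .
\]
Elastic collisions preserve $\dd\Gamma$, so the first integral equals $-\frac12D$.
Lemma \ref{compare}(ii) bounds the second. Thus
\[
4\eps\|\nabla\phi\|_{L^2}^2+\tfrac12D\le C\eps\|\nabla\phi\|_{L^2},
\]
which gives both estimates.
\end{proof}

\section{Uniqueness}\label{sec:U}

Set $q=3+\gamma$ and $\J=\eps^{-1}\I_e$. By \eqref{omega},
\begin{equation}\label{Jbound}
|\J(f,g)|\le C\|f\|_q\|g\|_q .
\end{equation}
The function
\[
j(\Theta):=\J(M_\Theta,M_\Theta)
=\frac{\Theta^{3/2}}{\eps}\iint MM_*\,|u|^3\omega_e(\sqrt\Theta\,|u|)\dd v\dd v_*
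\]
satisfies $j(1)=6$, and $j(\Theta)/\Theta^{3/2}$ is non-decreasing. Writing
$\Lambda=(|v|^2-3)M=2\,\partial_\Theta M_\Theta|_{\Theta=1}$, we deduce that
\begin{equation}\label{mono}
|j(\Theta)-6|\ge6|\Theta-1|,\qquad \J(M,\Lambda)=j'(1)\ge9 .
\end{equation}

\subsection{The quasi-elastic limit}

\begin{propo}\label{limit}
For every $F\in\mathfrak S$ and $k\ge0$, $\ \|F-M\|_k\le C\eps^{1/36}$.
\end{propo}

\begin{proof}
Let $\Sigma=\int v\otimes v\,F\dd v$ and $\Theta=\frac13\operatorname{tr}\Sigma$.
We have $\Theta\le C$. Also $\Theta\ge1/C$, because
$3=-\int v\cdot\nabla F\dd v\le2\sqrt{3\Theta}\,\|\nabla\phi\|_{L^2}$.

\smallskip
$\bullet$ \emph{First step: an approximate Gaussian identity.} Let $\chi(v)$ be
smooth, with $|\nabla\chi|+|\chi|/\jb v\le K$. Put
$\partial=\nabla_v-\nabla_{v_*}$ and define a vector $\Xi(v,v_*)$ by
\[
\Xi_i=\sum_{l=1}^3(u_i\partial_l-u_l\partial_i)\big(\chi(v)\,v_{*l}\big)
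=u_i\,(v_*\cdot\nabla\chi)-(u\cdot v_*)\,\partial_{v_i}\chi-2u_i\chi .
\]
The fields $u_i\partial_l-u_l\partial_i$ generate rotations of $u$ at fixed
$v+v_*$, so $\Av\widetilde\Xi=0$. Averaging over spheres is self-adjoint, and
therefore $\iint\Av[\widetilde\Phi^2]\,\Xi\dd v\dd v_*=0$. Moreover
$|\Xi|^2\le4K^2|u|^2E$. By the Cauchy--Schwarz inequality and Proposition
\ref{entropy},
\begin{align*}
\Big|\iint FF_*\,\Xi\dd v\dd v_*\Big|
&=\Big|\iint\Av[\Phi^2-\widetilde\Phi^2]\,\Xi\dd v\dd v_*\Big|\\
&\le2K\sqrt D\,\Big(\int(\Phi+\widetilde\Phi)^2E\dd\Gamma\Big)^{1/2}
\le CK\sqrt\eps .
\end{align*}
After integration in $v_*$, this reads
\[
\Big|\int F\,\big[(3\Theta\,\mathrm{Id}-\Sigma)\nabla\chi-2v\chi\big]\dd v\Big|
\le CK\sqrt\eps .
\]
The choices $\chi=v_1,v_2,v_3$ give $|\Sigma-\Theta\,\mathrm{Id}|\le C\sqrt\eps$.
The choice $\chi=e^{-i\xi\cdot v}$ then gives, for the Fourier transform of $F$,
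\[
|\nabla\widehat F(\xi)+\Theta\xi\widehat F(\xi)|\le C\sqrt\eps\,\jb\xi .
\]
Integrating the gradient of $e^{\Theta|\xi|^2/2}\widehat F(\xi)$ along $[0,\xi]$,
we obtain
\begin{equation}\label{fourier}
|\widehat F(\xi)-e^{-\Theta|\xi|^2/2}|\le C\sqrt\eps\,\jb\xi^2 .
\end{equation}

$\bullet$ \emph{Second step: interpolation.} Let $g=F-M_\Theta$ and
$g_\tau=g*M_{\tau^2}$, with $0<\tau\le1$. By \eqref{fourier},
$\|g_\tau\|_{L^\infty}\le C\sqrt\eps\,\tau^{-5}$. Since
$\|\nabla F\|_0\le2\|\nabla\phi\|_{L^2}$, we also have $\|\nabla g\|_0\le C$.
Splitting the integral of $|g_\tau|$ at $|v|=1/\tau$,
\[
\|g\|_0\le\|g-g_\tau\|_0+C\tau^{-3}\|g_\tau\|_{L^\infty}+\tau\|g_\tau\|_1
\le C\big(\tau+\sqrt\eps\,\tau^{-8}\big).
\]
With $\tau=\eps^{1/18}$ this gives
$\|g\|_k\le\|g\|_0^{1/2}\|g\|_{2k}^{1/2}\le C\eps^{1/36}$.

\smallskip
$\bullet$ \emph{Third step: the temperature.} Since $\J(F,F)=6$, estimates
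\eqref{Jbound} and \eqref{mono} give
$6|\Theta-1|\le|j(\Theta)-\J(F,F)|\le C\|g\|_q$. Finally
$\|M_\Theta-M\|_k\le C|\Theta-1|$.
\end{proof}

\subsection{Uniqueness result}
Let $\LL h=2\Q_1(M,h)$ be the linearized operator for elastic hard spheres. For
$h\in L^1_2$, let $\Pi h$ be the element of
$\operatorname{Span}(M,v_1M,v_2M,v_3M,|v|^2M)$ with the same mass, momentum and
energy as $h$. We use the spatially homogeneous case of
\cite[Theorem 4.2]{GMM}.

\begin{propo}[Gualdani, Mischler and Mouhot]\label{GMM}
Let $k>2$. The operator $\LL$ generates a strongly continuous semigroup on
$L^1_k$, and its domain contains $L^1_{k+1}$. There are constructive constants
$C,\kappa>0$, depending only on $k$, such that
\[
\|e^{t\LL}h-\Pi h\|_k\le Ce^{-\kappa t}\|h\|_k\qquad(t\ge0,\ h\in L^1_k).
\]
\end{propo}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $F,G\in\mathfrak S$, $H=F-G$ and $S=\frac12(F+G)$. By Proposition
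\ref{moments}, $\|H\|_k\le C\|H\|_q$ for every $k$. We rewrite \eqref{diff} as
\begin{equation}\label{lin}
\LL H+\eps\Delta H=R_1+R_2,\qquad
R_1=2\Q_1(M-S,H),\quad R_2=2(\Q_1-\Q_e)(S,H).
\end{equation}
Let $P_t=e^{t\eps\Delta}$, which is convolution with $M_{2\eps t}$, and let
$0<t\le T:=\eps^{-1/72}$. Since $\eps t\le1$, the operators $P_t$ are uniformly
bounded on each $L^1_k$.

\smallskip
$\bullet$ \emph{First step: three small terms.} By \eqref{bilinear} and
Proposition \ref{limit},
\begin{equation}\label{a}
\|P_tR_1\|_q\le C\eps^{1/36}\|H\|_q .
\end{equation}
If $|\psi|\le\jb v^q$, then $|\nabla P_t\psi|\le C(\eps t)^{-1/2}\jb v^q$. Applying
Lemma \ref{compare}(i) to $P_t\psi$ and taking the supremum over $\psi$, we get
\begin{equation}\label{b}
\|P_tR_2\|_q\le C\sqrt{\eps/t}\,\|H\|_q .
\end{equation}
Write $f^z=f(\cdot-z)$. Galilean invariance means that
$\Q_1(f,g)^z=\Q_1(f^z,g^z)$, so
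\[
\LL(H^z)-(\LL H)^z=2\Q_1(M-M^z,H^z).
\]
By \eqref{bilinear}, the $L^1_q$ norm of the right side is at most
$C|z|\jb z^{2q+2}\|H\|_{q+1}$. Integrating against $M_{2\eps t}(z)\dd z$ gives
\begin{equation}\label{c}
\|\LL P_tH-P_t\LL H\|_q\le C\sqrt{\eps t}\,\|H\|_q .
\end{equation}

$\bullet$ \emph{Second step: $H$ is almost a multiple of $\Lambda$.} Since $H$ and
$\Delta H$ have all their moments finite, $t\mapsto P_tH$ is of class
$\mathcal C^1$ on $[0,T]$ with values in $L^1_{q+1}$. By \eqref{lin},
\[
\frac{\mathrm d}{\mathrm dt}\,e^{t\LL}P_tH
=e^{t\LL}\big(\LL P_tH-P_t\LL H+P_tR_1+P_tR_2\big).
\]
The semigroup $e^{t\LL}$ is bounded on $L^1_q$, so \eqref{a}--\eqref{c} yield
\[
\|e^{T\LL}P_TH-H\|_q
\le C\big(\eps^{1/36}T+\sqrt{\eps T}+\sqrt\eps\,T^{3/2}\big)\|H\|_q
\le C\eps^{1/72}\|H\|_q .
\]
The function $P_TH$ has zero mass and momentum, so $\Pi P_TH=c\Lambda$ for some
$c\in\R$. Proposition \ref{GMM} and the bound $e^{-\kappa T}\le C/T$ then give
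\begin{equation}\label{almost}
\|H-c\Lambda\|_q\le C\eps^{1/72}\|H\|_q .
\end{equation}

$\bullet$ \emph{Final step: the energy identity.} Since $\J(F,F)=\J(G,G)$, we have
$\J(S,H)=0$. By \eqref{mono}, \eqref{Jbound}, \eqref{almost} and Proposition
\ref{limit},
\[
9|c|\le|\J(M,c\Lambda)|=|\J(M,c\Lambda-H)+\J(M-S,H)|\le C\eps^{1/72}\|H\|_q .
\]
Together with \eqref{almost}, this gives $\|H\|_q\le C_*\eps^{1/72}\|H\|_q$ for an
explicit $C_*=C_*(A,\gamma)\ge1$. Hence $H=0$ whenever
$\eps\le\eps^\dagger:=(2C_*)^{-72}$.
\end{proof}

\begin{nb}
A constant coefficient $e\equiv\alpha<1$ satisfies \eqref{H} with $\gamma=0$, a
universal $A$, and $\eps$ a fixed multiple of $1-\alpha^2$. The scaling of Section
\ref{sec:scaling} leaves $e$ unchanged and reduces any $\mu$ to this value of
$\eps$. So Theorem \ref{uniq} also contains the uniqueness result of \cite{MM} for
three-dimensional hard spheres with $\alpha$ close to $1$.
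\end{nb}

\appendix
\section{Existence of a steady state}\label{app}

In \cite{GPV,AL} existence is deduced from the Cauchy problem. A stationary fixed
point argument is enough for our purpose.

\begin{propo}
Under Assumptions \ref{HYP}, \eqref{steady} has a steady state for all
$\mu,\varrho>0$.
\end{propo}

\begin{proof}
Assume $\varrho=1$ and put $a=\omega_e(2)\in(0,\frac18]$. Let $\mathcal K$ be the
set of centered probability measures $F$ on $\R^3$ with
$m(F):=\int|v|^2\dd F\le2+3\mu/a$. It is convex and compact for the narrow
topology. For $N\ge2$ define $\Q^N$ by \eqref{weak}, with $\dd\Gamma$ multiplied by
$\min(1,N/|u|)$, and set
\[
\mathcal TF=\Big(1-\frac\mu N\Delta\Big)^{-1}\Big(F+\frac1N\Q^N(F,F)\Big).
\]
The collision rate of $\Q^N$ is at most $N$, so the second parenthesis is a
centered probability measure. The resolvent is convolution with a centered
probability density of second moment $6\mu/N$. Hence $\mathcal TF$ is a centered
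probability measure, and
\begin{equation}\label{energyN}
m(\mathcal TF)=m(F)+\frac1N\Big(6\mu-\iint\min(|u|,N)|u|^2\omega_e(|u|)\dd F\dd F_*\Big).
\end{equation}
The integrand is at least $a(|u|^2-4)$, and $\iint|u|^2\dd F\dd F_*=2m(F)$. Thus
\[
m(\mathcal TF)\le\Big(1-\frac{2a}N\Big)m(F)+\frac{6\mu+4a}N,
\]
and $\mathcal T$ maps $\mathcal K$ into itself. It is narrowly continuous, since
the truncated kernel is bounded and continuous and the collision map is
continuous. The Schauder--Tychonoff theorem gives a fixed point $F_N$, that is,
$\Q^N(F_N,F_N)+\mu\Delta F_N=0$. For $F_N$ the integral in \eqref{energyN} equals
$6\mu$.

Let $F\in\mathcal K$ be a narrow limit of a subsequence as $N\to\infty$. For
$\psi\in\mathcal C_c^\infty$, the function $|u|\Av[\psi'+\psi_*'-\psi-\psi_*]$ is
continuous and grows at most linearly, while the second moments are bounded. So
$F$ solves \eqref{steady} in the sense of distributions. By lower semicontinuity,
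$\I_e(F,F)\le6\mu$. Finally $F=(1-\mu\Delta)^{-1}(F+\Q_e(F,F))$ is the convolution
of an integrable function with a finite measure, so it has a density.
\end{proof}

\end{document}
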